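\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{Thicket Density and Majority Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bhaskar's theorem that the thicket density of a
set system is its local $\omega$-rank. The upper bound on density comes
from following the majority down a single path of a tree, and reading the
resulting inequality in an ultrapower.
\end{abstract}

\maketitle

\section{Introduction}

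The \emph{thicket shatter function} $\rho(n)$ of a set system counts how
many of its sets can be told apart by $n$ adaptive membership queries. Its
exponent of growth is the \emph{thicket density}. Bhaskar \cite{Bha}
introduced both, and proved that thicket density coincides with Shelah's
local $\omega$-rank \cite{She}. In particular, it is an integer whenever
it is finite.

The original proof goes through unordered trees. It characterizes rank
$\ge k$ by the consistency of a theory describing an infinite
``$k$-branching'' tree. When this theory is inconsistent, compactness
yields a forbidden finite tree, and a separate theorem, proved by an
induction with four cases, bounds $\rho$ in terms of the dimension of that
tree. We know of no other proof in the literature. Chase and Freitag
\cite{CF} and Walker \cite{Wal} have reproved and generalized the
accompanying Sauer-Shelah dichotomy, but it bounds the exponent only by
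the thicket dimension, which may be far larger than the rank.

Here we go from growth to rank directly. If $n$ queries tell apart $N\ge2$
sets, then some one query divides them into parts of size at least $N/2$
and at least $N/2n$. So one part keeps the order of magnitude of $N$, and
the other loses at most one power of $n$. Dividing the larger part again
and again produces infinitely many disjoint pieces, each at most one power
of $n$ smaller than the whole. This is the successor clause in the
definition of rank, and an ultrapower lets us use it literally. No
unordered, infinite or forbidden trees are needed.

The ingredients have been used before. The splitting inequality is the
classical adversary bound for decision trees; see Bshouty and Makhoul
\cite[\S3.1]{BM}. Comparing orders of magnitude along an ultrafilter is
the method of pseudofinite dimension \cite{Hru}, which Chernikov and
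Starchenko \cite{CS} combined with Shelah's 2-rank to study stable graphs.
Our lower bound on $\rho$ condenses Bhaskar's, and keeps its pigeonhole
step. The contribution of this paper is the proof of the upper bound.
Bhaskar also reports unpublished elementary proofs that the density is an
integer, one by Freitag and Mubayi and one by Berkowitz, which we have not
seen.

\subsection*{Organization of this paper}

Section \ref{sec:trees} contains the definitions and the splitting lemma,
and Section \ref{sec:rank} the proof of the theorem. Section
\ref{sec:finite}, on which that proof does not depend, gives explicit
bounds.

\section{Labeled trees and their solutions}\label{sec:trees}

Fix a \emph{set system} $(X,\cF)$, that is, a two-sorted structure with one
relation ${\in}\subseteq X\times\cF$. We assume that $X$ is nonempty. A
\emph{$\varphi$-formula} over $X$ is one of the formulas $x\in\F$ and
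$x\notin\F$, where $x\in X$ is a parameter and $\F$ is a variable. If
$\lambda$ is one of these two, then $\neg\lambda$ denotes the other. A
\emph{finite $\varphi$-type}, or just \emph{type}, is a finite and possibly
empty conjunction of $\varphi$-formulas. For a type $q$ and
$\cG\subseteq\cF$, we write $q(\cG)$ for the set of members of $\cG$
satisfying $q$.

\begin{defn}
Let $B_n$ be the complete binary tree of depth $n$, and label its
non-leaves by elements of $X$. Each $F\in\cF$ determines a path from the
root, which turns left at a vertex if its label is in $F$, and right if
not. We say that $F$ \emph{solves} the leaf where this path ends. A family
$A\subseteq\cF$ is \emph{$n$-separated} if, for some labeling of $B_n$,
distinct members of $A$ solve distinct leaves.
\end{defn}

Every subfamily of an $n$-separated family is $n$-separated.

\begin{defn}
For $\cG\subseteq\cF$, the \emph{thicket shatter function} $\rho_\cG(n)$ is
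the largest number of leaves solved by members of $\cG$ in a labeling of
$B_n$. Equivalently, it is the largest size of an $n$-separated subfamily
of $\cG$. The \emph{thicket density} is
\[
\dens(X,\cG)=\inf\{c\in\mathbb{R}:\rho_\cG(n)=O(n^c)\}
\in[-\infty,\infty].
\]
For a type $q$, we abbreviate $\rho_{q(\cF)}$ to $\rho_q$.
\end{defn}

A labeling of $B_{n+1}$ consists of a root label and two labelings of
$B_n$, so
\begin{equation}\label{eq:rec}
\rho_\cG(n+1)=\max_\lambda
\big(\rho_{\lambda(\cG)}(n)+\rho_{\neg\lambda(\cG)}(n)\big),
\end{equation}
where $\lambda$ ranges over $\varphi$-formulas. We shall compare $\rho$
with $\chi(n,k)=\sum_{i=0}^{k}\binom ni$, which obeys Pascal's rule
$\chi(n+1,k)=\chi(n,k)+\chi(n,k-1)$.

\begin{lem}\label{lem:split}
If $A$ is $n$-separated and $|A|\ge2$, then there is a $\varphi$-formula
$\lambda$ over $X$ with
\[
|\lambda(A)|\ge\frac{|A|}{2n}
\qquad\text{and}\qquad
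|\neg\lambda(A)|\ge\frac{|A|}{2}.
\]
\end{lem}

\begin{proof}
For $x\in X$, let $\lambda_x$ be one of $x\in\F$ and $x\notin\F$ that holds
for at most half of $A$. Walk down a labeled tree separating $A$, and at a
vertex labeled $x$ turn to the side of $\neg\lambda_x$. At most one member
of $A$ solves the leaf we reach, and every other member satisfies
$\lambda_x$ for one of the $n$ labels $x$ on our path. So one of these
$\lambda_x$ holds for at least $(|A|-1)/n\ge|A|/2n$ members.
\end{proof}

\section{Rank}\label{sec:rank}

Let $M$ be an $\aleph_1$-saturated elementary extension of $(X,\cF)$. Two
types over $M$ are \emph{contradictory} if one has a conjunct $\lambda$ and
the other has the conjunct $\neg\lambda$.

\begin{defn}
The \emph{local $\omega$-rank} $R^\varphi(q)$ of a type $q$ over $M$ is
determined by the following clauses.
\begin{itemize}
\item $R^\varphi(q)\ge0$ if $q$ is realized in $M$.
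\item $R^\varphi(q)\ge\alpha+1$ if there are pairwise contradictory types
$q_0,q_1,\dots$ over $M$ with $R^\varphi(q\wedge q_i)\ge\alpha$ for all
$i<\omega$.
\item For limit $\alpha$, $R^\varphi(q)\ge\alpha$ if
$R^\varphi(q)\ge\beta$ for all $\beta<\alpha$.
\end{itemize}
The rank is $-\infty$ if $q$ is not realized, $\infty$ if
$R^\varphi(q)\ge\alpha$ for every ordinal $\alpha$, and otherwise the
largest $\alpha$ with $R^\varphi(q)\ge\alpha$.
\end{defn}

\begin{rem}\label{rem:basic}
If $q$ implies $q'$, then $R^\varphi(q)\le R^\varphi(q')$, by induction with
the same witnesses. Also, whether $R^\varphi(q)\ge\alpha$ depends only on
the complete type of the parameters of $q$, and not on $M$. This too is an
induction: the $q_i$ involve countably many parameters, whose complete type
over those of $q$ can be realized in any other $\aleph_1$-saturated model.
\end{rem}

We may therefore take $M$ to be the ultrapower of $(X,\cF)$ by any
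nonprincipal ultrafilter on a countable set. Such an ultrapower is an
elementary extension by \L o\'s's theorem, and it is $\aleph_1$-saturated
\cite[Theorems 4.1.9 and 6.1.1]{CK}. These are the only results that we
quote.

\begin{thm}\label{thm:equiv}
For a type $p$ over $X$ and $k<\omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R^\varphi(p)\ge k$.
\item[(b)] $\rho_p(n)\ge\chi(n,k)$ for all $n$.
\item[(c)] $\rho_p(n)$ is not $O(n^{k-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Each inequality $\rho_p(n)\ge c$ is first-order, so we
may compute shatter functions in $M$. We show by induction on $n$ that
$R^\varphi(q)\ge k$ implies $\rho_q(n)\ge\chi(n,k)$, for all $k$ and all
$q$ over $M$. If $n=0$ or $k=0$, then $\chi(n,k)=1$, and it suffices that
$q$ is realized. Otherwise, let $q_0,q_1,\dots$ witness
$R^\varphi(q)\ge k$. As $q_0$ is finite, it has a conjunct $\lambda$ such
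that $\neg\lambda$ occurs in infinitely many $q_i$. These $q_i$ witness
$R^\varphi(q\wedge\neg\lambda)\ge k$, while
$R^\varphi(q\wedge\lambda)\ge R^\varphi(q\wedge q_0)\ge k-1$. By
\eqref{eq:rec} and induction,
\[
\rho_q(n)\ge\chi(n-1,k)+\chi(n-1,k-1)=\chi(n,k).
\]

(b)$\Rightarrow$(c). This holds because $\chi(n,k)\ge\binom nk$.

(c)$\Rightarrow$(a). For $n\ge1$, choose an $n$-separated
$A_n\subseteq p(\cF)$ of size $\rho_p(n)$. Since $|A_n|/n^{k-1}$ is
unbounded, it tends to infinity along some nonprincipal ultrafilter $\cU$.
Let $M$ be the ultrapower by $\cU$. By choosing representatives for its
parameters, we regard a type $q$ over $M$ as a sequence of types $q[n]$
over $X$. Call $q$ \emph{$j$-large} if
\[
\lim_{n\to\cU}\frac{|q[n](A_n)|}{n^{j-1}}=\infty.
\]
Then $p$ is $k$-large. We show by induction on $j$ that every $j$-large
type has rank at least $j$.

If $q$ is $0$-large, then $q[n](A_n)$ is nonempty for $\cU$-most $n$, so
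$q$ is realized in $M$.

If $q$ is $(j+1)$-large, then for $\cU$-most $n$ the family $q[n](A_n)$ has
at least two members, and Lemma \ref{lem:split} gives a formula
$\lambda[n]$ splitting it. For $\cU$-most $n$ these formulas have the same
sign, so they define a $\varphi$-formula $\lambda$ over $M$. The two
inequalities of the lemma show that
\begin{equation}\label{eq:step}
q\wedge\lambda\text{ is $j$-large}
\qquad\text{and}\qquad
q\wedge\neg\lambda\text{ is $(j+1)$-large}.
\end{equation}
Repeat with $q\wedge\neg\lambda$ in place of $q$, and so on, obtaining
formulas $\lambda_0,\lambda_1,\dots$. The types
\[
q_i=\neg\lambda_0\wedge\dots\wedge\neg\lambda_{i-1}\wedge\lambda_i
\]
are pairwise contradictory. Each $q\wedge q_i$ is $j$-large, so it has rank
at least $j$ by induction. Hence $R^\varphi(q)\ge j+1$.
\end{proof}

\begin{thm}[Bhaskar]\label{thm:main}
For every type $p$ over $X$,
\[
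\dens(X,p(\cF))=R^\varphi(p).
\]
If this value is $k<\omega$, then $\chi(n,k)\le\rho_p(n)=O(n^k)$.
\end{thm}

\begin{proof}
If $R^\varphi(p)=-\infty$, then $\rho_p=0$ and the density is $-\infty$. If
$R^\varphi(p)=k<\omega$, apply Theorem \ref{thm:equiv} to $k$ and to $k+1$.

If $R^\varphi(p)\ge\omega$, then $\rho_p(n)\ge\chi(n,n)=2^n$, so the density
is $\infty$. It remains to check the standard fact that the rank is then
$\infty$ as well. In the proof of (c)$\Rightarrow$(a), take any
nonprincipal $\cU$, and call a type \emph{huge} if it is $j$-large for
every $j$. Then $p$ is huge. The formula $\lambda$ in \eqref{eq:step} was
chosen independently of $j$, so when $q$ is huge, so are all the types
$q\wedge q_i$. By induction on $\alpha$, every huge type has rank at least
$\alpha$ for every ordinal $\alpha$.
\end{proof}

\begin{rem}
A partitioned formula $\varphi(x,y)$ defines a set system in any model $N$,
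with sorts $N^x$ and $N^y$ and relation $\varphi$. So Theorem
\ref{thm:main} computes the local $\omega$-rank of a finite $\varphi$-type
in any model containing its parameters, saturated or not.
\end{rem}

\section{Finite bounds}\label{sec:finite}

The splitting lemma can also be iterated finitely many times, without an
ultrafilter. This shows that one small value of $\rho$ controls all the
others.

\begin{thm}\label{thm:finite}
If $\rho_\cG(m)<\chi(m,k)$ for some $m,k<\omega$, then
$\rho_\cG(n)<2^m n^{k-1}$ for all $n\ge1$.
\end{thm}

\begin{proof}
Fix $n$. We show by induction on $m$, for all $k$, that every $n$-separated
$A$ with $|A|\ge2^mn^{k-1}$ has $\rho_A(m)\ge\chi(m,k)$. If $m=0$ or $k=0$,
it suffices that $A$ is nonempty. Otherwise $|A|\ge2$, and Lemma
\ref{lem:split} divides $A$ into parts of size at least $2^{m-1}n^{k-1}$
and $2^{m-1}n^{k-2}$. Now apply induction, \eqref{eq:rec} and Pascal's
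rule.
\end{proof}

In particular, if $R^\varphi(p)=k<\omega$, then the constant in Theorem
\ref{thm:main} can be taken to be $2^m$, for any $m$ with
$\rho_p(m)<\chi(m,k+1)$. Such an $m$ exists by Theorem \ref{thm:equiv}.

\begin{rem}
For completeness we recall the usual proof of the thicket Sauer-Shelah
dichotomy (see \cite[\S4]{Bha} and \cite{RST}). The \emph{thicket
dimension} of $\cG$ is the supremum of those $d$ with $\rho_\cG(d)=2^d$,
and is $-1$ if $\cG$ is empty. If it is infinite, then $\rho_\cG(n)=2^n$
for all $n$, since \eqref{eq:rec} gives $\rho_\cG(n+1)\le2\rho_\cG(n)$. If
it is at most $k$, then $\rho_\cG(n)\le\chi(n,k)$. This is clear if $n=0$
or $k=-1$. Otherwise, for every $\lambda$, both $\lambda(\cG)$ and
$\neg\lambda(\cG)$ have dimension at most $k$, and by \eqref{eq:rec} one of
them has dimension at most $k-1$. Induction on $n$ and Pascal's rule give
the bound.
\end{rem}

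\section{Conclusion and future work}

Rank and growth agree because they split in the same way. A type of rank
$k\ge1$ has a part of rank $k$ whose complement has rank at least $k-1$,
and an $n$-separated family of size about $n^k$ has a part of size about
$n^k$ whose complement has size at least about $n^{k-1}$. The argument
discards constant factors, so it does not address Bhaskar's question about
the meaning of the leading coefficient of $\rho$. A first step would be to
find the best constant in Theorem \ref{thm:finite}.

\end{document}
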